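\documentclass[a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumitem}
\setlist[enumerate,1]{label=(\roman*), font=\normalfont}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\numberwithin{equation}{section}

\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\LO}{LO}
\DeclareMathOperator{\acl}{acl}
\DeclareMathOperator{\Emb}{Emb}
\newcommand{\eq}{^{\mathrm{eq}}}
\newcommand{\actson}{\curvearrowright}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\Q}{\mathbb Q}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\bP}{\mathbb P}
\newcommand{\bM}{\mathbb M}
\newcommand{\sub}{\subseteq}
\newcommand{\eps}{\varepsilon}
\newcommand{\cl}[1]{\overline{#1}}
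\newcommand{\muu}{\mu_{\mathrm u}}

\title[Invariant measures for finitely homogeneous structures]{Pairwise independence and unique ergodicity for finitely homogeneous structures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $M$ be homogeneous in a finite relational signature and suppose that $\Aut(M)$ is amenable. With no hypothesis on algebraicity or imaginaries, we prove that pairwise independent finite subsets of $M$ give rise to jointly independent $\sigma$-fields in every measure-preserving action of $\Aut(M)$, conditionally on the events with finite orbit. We deduce that the flow $\LO(M)$ of all linear orders is uniquely ergodic if and only if it is minimal. On the other hand, we give an example of such a structure for which a minimal subflow of $\LO(M)$ has two invariant measures. Thus the automorphism group of a finitely homogeneous structure can be amenable without being uniquely ergodic.
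\end{abstract}

\maketitle

\section{Introduction}

A countable structure is \emph{finitely homogeneous} if its signature consists of finitely many relation symbols and all isomorphisms between its finite substructures extend to automorphisms. This is the classical setting of Fra\"iss\'e theory and of structural Ramsey theory, and it includes the homogeneous graphs, directed graphs and uniform hypergraphs, as well as many kinds of orders and trees. The general theorems about invariant measures for the automorphism groups of such structures assume that the algebraic closure is trivial. Here we ask what remains true if one assumes only that the group is \emph{amenable}, i.e., that all of its flows (continuous actions on compact Hausdorff spaces) have invariant probability measures.

We begin with independence. Write $\cl A$ for the algebraic closure of $A$ in $M\eq$, and call two finite sets $A$ and $B$ \emph{independent} if $\cl A \cap \cl B = \cl\emptyset$. Given a measure-preserving action of $\Aut(M)$ on a probability space, let $\cF_{\cl A}$ be the $\sigma$-field generated by the events whose orbit under the stabilizer of $A$ is finite. Jahel and Tsankov \cite{JT} showed that if $M$ is $\aleph_0$-categorical and $A$ and $B$ are independent, then $\cF_{\cl A}$ and $\cF_{\cl B}$ are independent over $\cF_{\cl\emptyset}$. Nothing similar holds for three sets: a random linear functional on an infinite vector space over $\mathbb F_2$ takes dependent values at the pairwise independent vectors $u$, $v$ and $u+v$. Our first theorem excludes all dependencies of this kind when the signature is finite and relational.

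\begin{theorem}\label{t:indep}
Let $M$ be finitely homogeneous with $\Aut(M)$ amenable, and let $A_1, \ldots, A_q$ be pairwise independent finite subsets of $M\eq$. Then in every probability measure-preserving action of $\Aut(M)$, the $\sigma$-fields $\cF_{\cl{A_1}}, \ldots, \cF_{\cl{A_q}}$ are jointly independent over $\cF_{\cl\emptyset}$.
\end{theorem}

\begin{cor}\label{c:definetti}
Let $M$ be infinite and finitely homogeneous with $\Aut(M)$ amenable. Suppose that the action $\Aut(M) \actson M$ is primitive and that distinct points are independent; both conditions hold if the action is $2$-transitive. Then for a standard Borel space $Z$, every ergodic invariant measure on $Z^M$ has the form $\lambda^M$.
\end{cor}

This form of de Finetti's theorem was obtained in \cite{JT} for transitive $\aleph_0$-categorical structures with no algebraicity and weak elimination of imaginaries, and Tsankov \cite{Ts} replaced the second hypothesis by primitivity. In Corollary~\ref{c:definetti}, algebraicity is allowed. Most of the work goes into proving that the algebraic closure of $M$ contains no configuration resembling $u, v, u+v$ (Theorem~\ref{t:circuit}). The closest earlier results in this direction are Macpherson's theorem that finitely homogeneous structures interpret no infinite groups \cite{Ma} and Thomas's theorem on binary pseudoplanes \cite{Th}. Our use of Ramsey theory to play algebraicity against bounded arity descends from Macpherson's proof. Restrictions that a finite signature imposes on indiscernible sequences were exploited, for simple theories, by Baldwin, Freitag and Mutchnik \cite{BFM}.

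Our second subject is unique ergodicity. A flow is \emph{minimal} if all its orbits are dense, and a topological group is \emph{uniquely ergodic} if each of its minimal flows has exactly one invariant measure. Angel, Kechris and Lyons \cite{AKL} established this property for many automorphism groups and asked whether it holds for all amenable Polish groups with metrizable universal minimal flow. Further positive results were obtained in \cite{PS} and \cite{JT}, among others. Melleray \cite{Me} has recently answered the question negatively, and he reports an independent solution by Jahel and de Rancourt. His groups are not oligomorphic.

The central example in \cite{AKL} is the flow $\LO(M)$ of all linear orders on $M$. It always carries the \emph{uniform measure} $\muu$, which gives probability $1/n!$ to each ordering of $n$ given points. It is minimal exactly when the age of $M$ has the \emph{ordering property}: for every $A$ in the age, there is $B$ in the age such that every ordering of $B$ contains a copy of every ordering of $A$ (see \cite{KPT}). In \cite{AKL}, the uniqueness of $\muu$ is proved by counting arguments adapted to each class, and in \cite{JT}, under the hypotheses on algebraicity and imaginaries recalled above. We show that the ordering property is already enough.

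\begin{theorem}\label{t:LO}
Let $M$ be infinite and finitely homogeneous with $\Aut(M)$ amenable. The following are equivalent:
\begin{enumerate}
\item the flow $\Aut(M) \actson \LO(M)$ is minimal;
\item $\muu$ is the only invariant measure on $\LO(M)$.
\end{enumerate}
\end{theorem}

In view of this theorem and of the known examples, one could expect that amenability implies unique ergodicity for all finitely homogeneous structures. This is false, even for flows of linear orders.

\begin{theorem}\label{t:example}
There is a transitive, finitely homogeneous structure $M$ such that $\Aut(M)$ is amenable and some minimal subflow of $\LO(M)$ carries two distinct invariant measures. In particular, $\Aut(M)$ is not uniquely ergodic.
\end{theorem}

The structure is defined in terms of the positions at which finite words split. Structures of this kind, and the averaging argument that proves their amenability, appear in \cite{RE}, where they give an amenable finitely homogeneous structure with no precompact Ramsey expansion. We claim no novelty for the structure or for its amenability; the new part is the construction of the minimal flow and its measures.

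These results fall short of settling the question of \cite{AKL} for $\aleph_0$-categorical structures. Theorem~\ref{t:LO} treats only the flow of all orders, and the group in Theorem~\ref{t:example} has a non-metrizable universal minimal flow.

Section~\ref{s:prelim} collects the facts that we need about imaginaries, amenability and indiscernible arrays. Theorem~\ref{t:indep} and its corollary are proved in Section~\ref{s:indep}, and Theorem~\ref{t:LO} in Section~\ref{s:LO}. Section~\ref{s:example}, which does not depend on the two preceding ones, contains the proof of Theorem~\ref{t:example} and a discussion of the hypotheses.

\section{Preliminaries from model theory and dynamics}\label{s:prelim}

Throughout, $M$ is an infinite, finitely homogeneous structure, $G = \Aut(M)$, and $k \geq 2$ is a bound on the arities in the signature. Thus two tuples have the same type if their corresponding $k$-subtuples do, and there is a constant $C$ such that the number of types of $s$-tuples is at most $\exp(Cs^k)$. In particular, $M$ is $\aleph_0$-categorical. We refer to \cite{Ho} for the basic theory, and we write $[n] = \{1, \ldots, n\}$.

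The set $M\eq$ of \emph{imaginaries} is the disjoint union of the quotients of the finite powers of $M$ by $G$-invariant equivalence relations. Elements of $M$ are called \emph{real}. A finite tuple of imaginaries can be regarded as a single imaginary. We denote by $G_A$ the pointwise stabilizer of $A \sub M\eq$. For finite $A$, the \emph{algebraic closure} $\acl(A) = \cl A$ is the union of the finite orbits of $G_A$ on $M\eq$; for infinite $A$, one takes the union over the finite subsets. If $S$ is an orbit on $M\eq$, then $|\cl A \cap S|$ is bounded as $A$ ranges over real sets of a given size. \emph{Neumann's lemma} states that if all orbits of a permutation group that meet a finite set $P$ are infinite, then $P$ can be moved off any finite set.

Unitary representations and measure-preserving actions are assumed continuous. For a representation of $G$ on $\cH$ and an algebraically closed $A \sub M\eq$, let $p_A$ be the orthogonal projection onto the closure of the space of vectors that are fixed by $G_{A'}$ for some finite $A' \sub A$. For the Koopman representation of a measure-preserving action, $p_A$ is the conditional expectation onto a $\sigma$-field $\cF_A$.

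\begin{fact}[{\cite[Proposition~3.2 and Theorem~3.4]{JT}}]\label{f:JT}
If $A, B \sub M\eq$ are algebraically closed, then $p_A p_B = p_{A \cap B}$ in every unitary representation of $G$.
\end{fact}

\begin{fact}[{\cite[Lemma~2.3 and Theorem~2.4]{Ts}}]\label{f:lattice}
The family of the sets $\cl A$, for finite $A \sub M\eq$, is closed under finite intersections and has no infinite strictly decreasing chains. Each of the groups $G_{\cl A}$ has finitely many orbits on $M$.
\end{fact}

Both facts hold for all $\aleph_0$-categorical structures. They therefore apply to any open subgroup $H \leq G$ of finite index, and passing to $H$ does not change the algebraic closure. Say that $a \in M\eq$ is \emph{$H$-connected} if every open subgroup of finite index of $H$ is transitive on $H \cdot a$.

\begin{lemma}\label{l:connected}
\begin{enumerate}
\item Given $a_1, \ldots, a_q \in M\eq$, there is an open subgroup $H \leq G$ of finite index for which all $a_i$ are $H$-connected.
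\item Let $a, b$ be independent and $H$-connected. If $\xi$ and $\zeta$ are vectors in a representation of $H$ fixed by $H_a$ and $H_b$ respectively, then $\langle \xi, \zeta \rangle = \langle p\xi, p\zeta \rangle$, where $p$ is the projection onto the $H$-invariant vectors. In particular, in an ergodic action of $H$, any $H_a$-invariant event is independent of any $H_b$-invariant event.
\end{enumerate}
\end{lemma}
\begin{proof}
(i) There are finitely many invariant equivalence relations on $\bigcup_i G \cdot a_i$. Among the open normal subgroups of finite index, choose $H$ whose orbit relation on this set is the finest. Every open subgroup of finite index of $H$ contains one that is normal in $G$, so it has the same orbits.

(ii) By Fact~\ref{f:JT}, $\langle \xi, \zeta \rangle = \langle p_{\cl\emptyset}\xi, p_{\cl\emptyset}\zeta \rangle$. The vector $p_{\cl\emptyset}\xi$ is the limit of the projections of $\xi$ onto the $V$-invariant vectors, for $V$ open, normal and of finite index in $H$. Each of these is fixed by $VH_a = H$. So $p_{\cl\emptyset}\xi = p\xi$, and the same holds for $\zeta$.
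\end{proof}

We will use two standard properties of amenability. First, it passes to open subgroups. Second, if $X \to Y$ is a surjective map of flows of an amenable group, then every invariant measure $\nu$ on $Y$ lifts to an invariant measure on $X$, because the lifts form a compact convex flow. If $\nu$ is ergodic, an extreme point of the set of invariant lifts is an ergodic lift.

Finally, we fix our conventions on arrays, which take values in a sufficiently saturated and homogeneous elementary extension $\bM$ of $M$ and in its imaginaries. An \emph{$n$-array} is a family $(a_u)_{u \in \Q^n}$ of finite tuples of the same sorts. It is \emph{indiscernible} if $a_u \mapsto a_{\sigma u}$ is an elementary map for every $\sigma \in \Aut(\Q, <)^n$. By the product Ramsey theorem and compactness, from any array one can \emph{extract} an indiscernible one, whose restriction to each finite box has the type of the restriction of the original array to some box of the same shape.

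Choosing real representatives and extracting, we see that any indiscernible array of imaginaries has the same type as the quotient of an indiscernible array of real tuples. The type of the latter is determined by its restriction to $[k]^n$. This proves the following.

\begin{lemma}\label{l:EM}
For given $n$ and given sorts, there are only finitely many types of indiscernible $n$-arrays.
\end{lemma}

The next fact is the Graham--Rothschild theorem \cite{GR} with a single constant letter, applied once for each list of distinct non-constant letters.

\begin{fact}\label{f:GR}
Let $\Pi$ be a finite alphabet with a distinguished letter $*$, and let $m, r \geq 1$. For all large enough $n$ and every $r$-coloring of $\Pi^n$, there are disjoint non-empty $I_1, \ldots, I_m \sub [n]$ with the following property. For $w \in \Pi^m$, the color of the word equal to $w_s$ on $I_s$ for each $s$, and to $*$ elsewhere, depends only on the list of the letters of $w$ other than $*$, in order of first occurrence.
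\end{fact}

\section{Algebraic closure and pairwise independence}\label{s:indep}

A \emph{circuit} is a family $a_1, \ldots, a_q$ of pairwise independent elements of $M\eq \setminus \cl\emptyset$, with $q \geq 2$, each of which is algebraic over the others. Theorem~\ref{t:indep} will follow easily from the next statement.

\begin{theorem}\label{t:circuit}
If $G$ is amenable, then there are no circuits.
\end{theorem}

The proof has two parts. Using the finite signature, we bound the dimension of the arrays whose boxes of side $N$ are algebraic over $O(N)$ elements. Using amenability, we then show that a circuit produces such arrays in every dimension. We start with a counting argument. Call $I \sub M\eq$ \emph{free} if $a \notin \acl(I \setminus \{a\})$ for all $a \in I$.

\begin{lemma}\label{l:count}
Let $e$ be a real tuple of length $s$ and let $I$ be a finite free set, each element of which has at most $L$ conjugates over $e$. Then $|I| \leq 2CL^2(2s)^k$.
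\end{lemma}
\begin{proof}
Let $O_a = G_e \cdot a$ and $O = \bigcup_{a \in I} O_a$. For $J \sub I$, put
\[
\Phi_a(J) = |O_a \cap \cl J| \quad\text{and}\quad \Phi(J) = (\Phi_a(J))_{a \in I}.
\]
By Neumann's lemma, some $g \in G_J$ moves $O \setminus \cl J$ off $\cl e$. The tuple $e' = g^{-1} \cdot e$ satisfies $O \cap \cl{e'} = O \cap \cl J$. As each $O_a$ is $G_e$-invariant, $\Phi(J)$ is determined by the type of $ee'$. Hence $\Phi$ takes at most $\exp(C(2s)^k)$ values.

Now choose $J$ uniformly at random. Since $I$ is free, adding $a$ to a set that does not contain it increases $\Phi_a$ by at least $1$. As $0 \leq \Phi_a \leq L$, the laws of $\Phi_a(J)$ given $a \in J$ and given $a \notin J$ are at total variation distance at least $1/L$. By Pinsker's inequality, the mutual information of $\Phi(J)$ and $\mathbf 1_{a \in J}$ is at least $1/(2L^2)$. The variables $\mathbf 1_{a \in J}$ are independent, so the entropy of $\Phi(J)$ is at least the sum of these mutual informations. Thus $|I|/(2L^2) \leq C(2s)^k$.
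\end{proof}

Say that an $n$-array $(a_u)$ is \emph{linearly generated} if there is $L$ such that for every $N \geq 1$, there is a real tuple of length at most $LN$ over which each $a_u$ with $u \in \{0, \ldots, N\}^n$ has at most $L$ conjugates. This depends only on the type of the array.

\begin{lemma}\label{l:dim}
For every sort of $M\eq$, there is a bound on the dimension $n$ of the injective, indiscernible, linearly generated $n$-arrays in that sort.
\end{lemma}
\begin{proof}
Let $(a_u)$ be such an array. We may assume that it is the quotient of an indiscernible array $(\tilde a_u)$ of real tuples, whose length depends only on the sort. Let $\Pi$ be the set of total preorders on $[k]$ and let $*$ be the one with a single class. Any $k$ indices $u^1, \ldots, u^k \in \Q^n$ define a word in $\Pi^n$, whose $i$-th letter records the order of their $i$-th coordinates. Color this word by the type of $(\tilde a_{u^1}, \ldots, \tilde a_{u^k})$. The number of colors does not depend on $n$.

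Let $D = k^2$ and let $F_1, \ldots, F_{m-1}$ be the $(k-1)$-element subsets of $[D]$. Suppose that $n$ is large enough for Fact~\ref{f:GR} to provide $I_1, \ldots, I_m$. For a word $v$ over $[N]$, denote by $\rho(v) \geq 1$ its lexicographic rank among the words of the same length. For $v \in [N]^D$, let $u(v) \in \Q^n$ be equal to $\rho(v|_{F_s})$ on $I_s$ for $s < m$, and to $0$ elsewhere. Let $u'(v)$ be the same, except that it is equal to $\rho(v)$ on $I_m$.

We claim that the families $(\tilde a_{u(v)})_v$ and $(\tilde a_{u'(v)})_v$ have the same type. It is enough to check this for $k$ words $v^1, \ldots, v^k$ at a time. At most $k-1$ positions occur as the first difference between two of them, so some $F_s$ contains all these positions. The restrictions of the $v^j$ to $F_s$ are then ordered in the same way as the $v^j$. Therefore passing from $u$ to $u'$ only replaces the letter $*$ on $I_m$ by the letter that is already present on $I_s$, and the color does not change.

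The indices $u'(v)$ have pairwise distinct values on $I_m$. So elements of $\Aut(\Q,<)^n$ move any one of them to infinitely many positions while fixing the others. As the array is injective, the $a_{u'(v)}$ form a free set of size $N^D$, and by the claim, so do the $a_{u(v)}$. But all $u(v)$ belong to $\{0, \ldots, N^{k-1}\}^n$, so Lemma~\ref{l:count} gives
\[
N^{k^2} \leq 2CL^2(2LN^{k-1})^k .
\]
This fails for large $N$.
\end{proof}

Let $S$ be a subset of $M\eq$ contained in finitely many sorts. Say that a subset $A$ of $Y \sub S$ is \emph{closed in $Y$} if $\cl A \cap Y = A$.

\begin{defn}
Let $Y \sub S$ be finite and let $U_1, \ldots, U_n \sub S$. The tuple $(U_1, \ldots, U_n)$ is \emph{realizable on $Y$} if there is an indiscernible $n$-array whose entry at $u$ has the form
\[
\big( (a_u)_{a \in Y},\ b^1_{u_1}, \ldots, b^n_{u_n},\ c \big),
\]
where the $b^i_t$ are single real elements and $c$ is a finite real tuple, such that:
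\begin{enumerate}
\item $(a_u)_{a \in Y}$ has the same type as $(a)_{a \in Y}$;
\item $a_u$ depends on the coordinate $u_i$ if and only if $a \in U_i$;
\item every $a_u$ belongs to $\acl(B, c)$, where $B = \{b^i_t : i \in [n],\, t \in \Q\}$.
\end{enumerate}
\end{defn}

Realizability depends only on the sets $U_i \cap Y$, passes to subsets of $Y$, and is invariant under automorphisms. The empty tuple is realizable on every $Y$.

\begin{lemma}\label{l:bound}
There is $d$, depending only on $S$, such that if $(U_1, \ldots, U_n)$ is realizable on $Y$, then every $a \in Y$ belongs to at most $d$ of the $U_i$. Moreover, each $Y \setminus U_i$ is closed in $Y$.
\end{lemma}
\begin{proof}
Fix $a \in Y$. If $a_u = a_v$ and $u_i \neq v_i$, then by indiscernibility, the equality persists when $v_i$ is slightly moved, so $a \notin U_i$. Hence setting to $0$ the coordinates $i$ with $a \notin U_i$ leaves an injective indiscernible array.

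By (iii) and indiscernibility, there is $r$ such that $a_0$ is algebraic over $c$ and the $b^i_t$ with $t \in \{-r, \ldots, r\}$. By translation, for $u \in \mathbb Z^n$, the element $a_u$ is algebraic, with the same multiplicity, over $c$ and the $b^i_{u_i+t}$ for these $t$. So the array is linearly generated and Lemma~\ref{l:dim} applies.

For the last assertion, suppose that $a \in \acl(Y \setminus U_i)$. Then $a_u$ takes finitely many values when only $u_i$ varies, so by indiscernibility, it does not depend on $u_i$.
\end{proof}

The next lemma gives many ways to add one dimension, at the cost of shrinking $Y$.

\begin{lemma}\label{l:step}
Suppose that $S \cap \cl\emptyset = \emptyset$. For every $n$, there is $K_n$ such that if $(U_1, \ldots, U_n)$ is realizable on $Y$, then there is a total preorder $\preceq$ on $Y$ with the following properties:
\begin{enumerate}[label=(\alph*)]
\item the initial segments of $\preceq$ are closed in $Y$;
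\item for all but at most $K_n$ elements $a \in Y$, the tuple $(U_1, \ldots, U_n, U)$, where $U$ is the $\preceq$-class of $a$, is realizable on $\{a' \in Y : a' \preceq a\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
Take a realization and write $c = (c_1, \ldots, c_\ell)$. For $a \in Y$, let $\tau(a)$ be the least $j \geq 0$ such that $a_u \in \acl(B, c_1, \ldots, c_j)$. By indiscernibility, this does not depend on $u$. Put $a' \preceq a$ if $\tau(a') \leq \tau(a)$. Then (a) is clear.

By Lemma~\ref{l:EM}, the array $(a_u, b^1_{u_1}, \ldots, b^n_{u_n})$ has one of finitely many types. So there is $r$, depending only on $n$ and $S$, such that $\tau(a) = 0$ implies that $a_0$ is algebraic over the $b^i_t$ with $t \in \{-r, \ldots, r\}$. The number of $a$ with $\tau(a) = 0$ is therefore at most a constant $K_n$.

Let now $j \geq 1$ and $P = \acl(B, c_1, \ldots, c_{j-1})$. The elements $a_u$ with $\tau(a) = j$ lie outside $P$. By Neumann's lemma and compactness, there are automorphisms $(g_t)_{t \in \Q}$ of $\bM$ fixing $P$ pointwise such that $g_t a_u \neq g_{t'} a_u$ for all these elements and all $t \neq t'$. Consider the $(n+1)$-array whose entry at $(u, t)$ is
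\[
\big( (g_t a_u)_{\tau(a) \leq j},\ b^1_{u_1}, \ldots, b^n_{u_n},\ g_t c_j,\ (c_1, \ldots, c_{j-1}) \big),
\]
and extract an indiscernible array from it. The slices with $t$ fixed are indiscernible and all have the same type, so the extraction preserves that type. It also preserves the fact that $g_t a_u$ is constant in $t$ if $\tau(a) < j$ and injective in $t$ if $\tau(a) = j$. With $g_t c_j$ in the role of $b^{n+1}_t$, this is the realization required in (b).
\end{proof}

Until the end of the proof of Theorem~\ref{t:circuit}, we suppose that $a_1, \ldots, a_q$ is a circuit. We take $H$ as in Lemma~\ref{l:connected}(i) and let $S = \bigcup_j H \cdot a_j$. All $H$-orbits in $S$ are infinite. A \emph{random} subset of $S$, or preorder on $S$, will mean a measurable, $H$-equivariant one, defined on an ergodic probability measure-preserving action of $H$. For a random subset $U$, let
\[
\theta(U) = \sum_{j=1}^q \bP(a_j \in U).
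\]
By ergodicity, $U$ is either a.s.\ empty or a.s.\ non-empty, and the first case occurs exactly when $\theta(U) = 0$.

\begin{lemma}\label{l:gap}
If $U$ is a non-empty random subset whose complement is a.s.\ closed in $S$, then $\theta(U) \geq 1$.
\end{lemma}
\begin{proof}
Choose $i$ with $\bP(a_i \in U) > 0$. If $a_i \in U$, then $a_j \in U$ for some $j \neq i$. By Lemma~\ref{l:connected}(ii),
\[
\bP(a_i \in U) \leq \sum_{j \neq i} \bP(a_i \in U)\, \bP(a_j \in U). \qedhere
\]
\end{proof}

The following lemma is what allows us to apply Lemma~\ref{l:step} without shrinking $Y$.

\begin{lemma}\label{l:top}
Let $\preceq$ be a random total preorder whose initial segments are a.s.\ closed in $S$. Then a.s., $\preceq$ has a greatest class, and this class is infinite.
\end{lemma}
\begin{proof}
The non-empty random final segments of $\preceq$ are closed under finite intersections, and by Lemma~\ref{l:gap}, they satisfy $\theta \geq 1$. Intersecting a minimizing sequence, we find one, $U$, for which $\theta(U)$ is least.

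The maximum of $a_1, \ldots, a_q$ for $\preceq$ is always attained at least twice, and it lies in $U$ with positive probability. So there are $i \neq j$ such that with positive probability, $a_i$ and $a_j$ are in the same class and this class is contained in $U$.

Let $\cH$ be the Hilbert space of square-integrable measurable fields that assign to a point $\omega$ of the probability space an $\ell^2$ function on the set of classes contained in $U(\omega)$. For $a \in S$, let $\xi_a(\omega)$ be the unit vector at the class of $a$ if $a \in U(\omega)$, and $0$ otherwise. The group $H$ acts unitarily on $\cH$ and $h \cdot \xi_a = \xi_{h \cdot a}$. The representation is continuous because the vectors $f\xi_a$ with $f \in L^\infty$ span a dense subspace. We have $\langle \xi_{a_i}, \xi_{a_j} \rangle > 0$, so by Lemma~\ref{l:connected}(ii), there is a non-zero invariant $\xi \in \cH$. By ergodicity, $\xi(\omega) \neq 0$ a.s.

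The function $|\xi(\omega)|$ attains its maximum on finitely many classes; let $T(\omega)$ be the greatest of them. The elements strictly above $T$ form a random final segment $U'$ with $\theta(U') \leq \theta(U) - \theta(T) < \theta(U)$. By the choice of $U$, it is empty, so $T$ is the greatest class.

If $T$ were finite with positive probability, it would be finite a.s. The numbers $\E(\mathbf 1_{a \in T}/|T|)$, for $a \in S$, would then sum to $1$ while being constant on the infinite $H$-orbits, which is impossible.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:circuit}]
Let $\Omega_n \sub (2^S)^n$ be the $H$-flow of all tuples that are realizable on every finite subset of $S$. We prove by induction that $\Omega_n$ carries an ergodic invariant measure $\nu_n$ for which all $U_i$ are a.s.\ non-empty. The space $\Omega_0$ is a point.

Suppose that $\nu_n$ is given. Let $\Xi$ be the set of pairs consisting of an element of $\Omega_n$ and a total preorder on $S$ whose restriction to every finite $Y$ satisfies (a) and (b) of Lemma~\ref{l:step}. It is an $H$-flow. Properties (a) and (b) pass to subsets of $Y$, so by the lemma and compactness, $\Xi$ projects onto $\Omega_n$. As $H$ is amenable, $\nu_n$ lifts to an ergodic invariant measure on $\Xi$. By Lemma~\ref{l:top}, the preorder a.s.\ has an infinite greatest class $U_{n+1}$. If $Y$ contains more than $K_n$ elements of $U_{n+1}$, then (b) says that $(U_1, \ldots, U_{n+1})$ is realizable on all of $Y$. Thus this tuple a.s.\ belongs to $\Omega_{n+1}$, and we let $\nu_{n+1}$ be its law.

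Applying Lemmas~\ref{l:bound} and~\ref{l:gap} to $\nu_n$, we obtain
\[
n \leq \sum_{i=1}^n \theta(U_i) = \sum_{j=1}^q \E\, \big|\{i : a_j \in U_i\}\big| \leq qd .
\]
Since $n$ is arbitrary, this is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:indep}]
It suffices to show, for every $q \geq 2$, that $\E(f_1 \cdots f_q \mid \cF_{\cl\emptyset}) = 0$ whenever each $f_i$ is bounded, $\cF_{\cl{A_i}}$-measurable, and satisfies $\E(f_i \mid \cF_{\cl\emptyset}) = 0$. Suppose not. By Fact~\ref{f:lattice}, there is a counterexample in which none of the sets $\cl{A_i}$ can be made smaller.

Fix $i$ and let $B = \acl\big(\bigcup_{j \neq i} A_j\big)$. Replacing $f_i$ by $\E(f_i \mid \cF_B)$ gives another counterexample, and by Fact~\ref{f:JT}, the new function is $\cF_{\cl{A_i} \cap B}$-measurable. Hence $A_i \sub B$. Also $A_i \not\sub \cl\emptyset$, because $f_i \neq 0$. So enumerations of the sets $A_i$ form a circuit, contrary to Theorem~\ref{t:circuit}.
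\end{proof}

\begin{proof}[Proof of Corollary~\ref{c:definetti}]
By Theorem~\ref{t:indep}, the coordinates are independent over $\cF_{\cl\emptyset}$. Primitivity implies that the points of $M$ are $G$-connected. As in the proof of Lemma~\ref{l:connected}(ii), the conditional law of each coordinate over $\cF_{\cl\emptyset}$ is then $G$-invariant, hence constant. By transitivity, it is the same for all coordinates.

It remains to see that in the $2$-transitive case, distinct points $a, b$ are independent. Suppose that $e \in \cl a \cap \cl b$ has an infinite orbit. By Neumann's lemma, there is $b' \in M$ with $\cl a \cap \cl{b'} \cap G \cdot e = \emptyset$. Then $b' \neq a$ and the pairs $(a, b)$ and $(a, b')$ are not conjugate.
\end{proof}

\section{Unique ergodicity of the space of linear orders}\label{s:LO}

In this section, we assume that $G$ is amenable and prove Theorem~\ref{t:LO}. As in \cite[Section~4]{JT}, we attach to each $a \in M$ the conditional probability that another point lies below it, and we recover the order from these variables. Here the other point is chosen at random using amenability, which makes assumptions on imaginaries unnecessary. First we check that Corollary~\ref{c:definetti} is applicable.

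\begin{lemma}\label{l:primitive}
If $\LO(M)$ is minimal, then $G \actson M$ is primitive and distinct points of $M$ are independent.
\end{lemma}
\begin{proof}
The orders in which a given non-trivial invariant set is an initial segment form a proper subflow. So do the orders in which the classes of a given non-trivial invariant equivalence relation are convex. Hence the action is primitive.

Suppose that some imaginary with infinite orbit $Q$ is algebraic over each of two distinct points. Then the same is true of every element of $Q$. For $a \in M$, the set $Q(a) = Q \cap \cl a$ is finite and non-empty. Fix $a$, and choose a finite $A \sub M \setminus \{a\}$ with $Q(a) \sub \bigcup_{b \in A} Q(b)$. By Neumann's lemma, there is $c \in M$ such that $Q(c)$ is disjoint from this union.

Order $Q$ arbitrarily, and then order $M$ so that $m(b) = \max Q(b)$ is a non-decreasing function of $b$. If $g \cdot A < g \cdot c < g \cdot a$ for some $g \in G$, then
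\[
m(g \cdot a) \leq \max_{b \in A} m(g \cdot b) \leq m(g \cdot c) \leq m(g \cdot a),
\]
although $Q(g \cdot a)$ and $Q(g \cdot c)$ are disjoint. So the orbit of this order misses the non-empty open set $\{A < c < a\}$.
\end{proof}

The subsets of $M$ with open setwise stabilizer form a Boolean algebra, whose Stone space is a $G$-flow. By amenability, this algebra carries an invariant, finitely additive probability measure $\kappa$. For distinct $a, b \in M$, the group $G_{\cl{ab}}$ has finitely many orbits on $M$ (Fact~\ref{f:lattice}). They are permuted by $G_{ab}$, so they belong to the algebra. Say that $c \in M$ is \emph{generic over $ab$} if its orbit has positive measure. If $M$ is transitive, points have measure $0$, so such a $c$ is distinct from $a$ and $b$.

\begin{lemma}\label{l:generic}
If $c$ is generic over $ab$, then $\cl{ac} \cap \cl{ab} = \cl a$ and $\cl{bc} \cap \cl{ab} = \cl b$.
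\end{lemma}
\begin{proof}
For $e \notin \cl a$, let $D_e = \{c' \in M : e \in \cl{ac'}\}$. The sets $D_{e'}$, for $e'$ in the infinite orbit $G_a \cdot e$, all have the same measure, and there is a bound on the number of $e'$ for which $D_{e'}$ contains any given point. Hence $\kappa(D_e) = 0$. If $e$ belonged to $\cl{ac} \cap \cl{ab}$, then $D_e$ would contain the orbit $G_{\cl{ab}} \cdot c$, which has positive measure. The second equality is symmetric.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:LO}]
(ii) $\Rightarrow$ (i). Every subflow carries an invariant measure, and $\muu$ has full support.

(i) $\Rightarrow$ (ii). It is enough to show that every ergodic invariant measure $\mu$ is equal to $\muu$. Let $<$ be a random order with law $\mu$. The random variable $\bP(c < a \mid \cF_{\cl a})$ depends only on the $G_{\cl a}$-orbit of $c$, so the integral
\[
\eta_a = \int_M \bP(c < a \mid \cF_{\cl a}) \, d\kappa(c)
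\]
is a finite sum. We have $g \cdot \eta_a = \eta_{g \cdot a}$. By Lemma~\ref{l:primitive} and Corollary~\ref{c:definetti}, the $\eta_a$ are independent with a common law $\lambda$.

Let $a \neq b$. By Lemma~\ref{l:generic} and Fact~\ref{f:JT}, in the definitions of both $\eta_a$ and $\eta_b$, we may condition on $\cF_{\cl{ab}}$ instead. The event $\{a < b\}$ belongs to this $\sigma$-field, and on it, we obtain a.s.
\begin{equation}\label{e:eta}
\eta_b - \eta_a = \int_M \bP(a < c < b \mid \cF_{\cl{ab}}) \, d\kappa(c) \geq 0 .
\end{equation}
If $\lambda$ has no atoms, it follows that $<$ is a.s.\ the order induced by the i.i.d.\ variables $\eta_a$, so $\mu = \muu$.

Suppose that $\lambda$ has an atom. Fix $a \neq b$ and $c$ generic over $ab$. By \eqref{e:eta},
\[
\bP(a < c < b \text{ and } \eta_a = \eta_b) = 0,
\]
and the same is true for all conjugates of $(a, c, b)$. For any finite $Y \sub M$, the variables $(\eta_y)_{y \in Y}$ are all equal with positive probability. So $Y$ has an order in which no conjugate of $(a, c, b)$ is increasing. By compactness, $M$ has such an order too. Its orbit is not dense, contrary to (i).
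\end{proof}

\section{A minimal flow with two invariant measures}\label{s:example}

\subsection{The structure}

Let $T_n$ be the disjoint union of two copies $L_n$ and $R_n$ of $\{0,1\}^n$. For distinct $x, x' \in L_n$, let $\delta(x, x')$ be the \emph{first} position where they differ. For distinct $y, y' \in R_n$, let $\delta(y, y')$ be the \emph{last} such position. We equip $T_n$ with a predicate for $L_n$ and with the $4$-ary relation ``$\delta(u, u')$ and $\delta(v, v')$ are defined and $\delta(u, u') \leq \delta(v, v')$''. Let $\cK$ be the class of finite structures that embed in some $T_n$.

For an embedding $e \colon A \to T_n$, let $\Lambda(e) \sub [n]$ be the set of values of $\delta$ on its image. Its size depends only on $A$. An increasing map $h \colon [m] \to [n]$ induces an embedding $j_h \colon T_m \to T_n$, which puts the $i$-th letter in position $h(i)$ and zeros elsewhere, and $\Lambda(j_h \circ e) = h(\Lambda(e))$. If $e, e' \colon A \to T_n$ satisfy $\Lambda(e) = \Lambda(e')$, then $e' \circ e^{-1}$ preserves $\delta$. On each of $L_n$ and $R_n$, it is a partial isometry of the set of leaves of a complete binary tree, so it extends to an automorphism of that tree. Consequently,
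\begin{equation}\label{e:orbits}
\Lambda(e) = \Lambda(e') \iff e' \in \Aut(T_n) \circ e .
\end{equation}
The proof of amenability below follows the averaging argument of \cite{RE}.

\begin{lemma}
$\cK$ is a Fra\"iss\'e class and the automorphism group of its limit is amenable.
\end{lemma}
\begin{proof}
Given embeddings $e_i \colon A \to T_{m_i}$ for $i = 1, 2$, choose $n$ and increasing maps $h_i \colon [m_i] \to [n]$ with $h_1(\Lambda(e_1)) = h_2(\Lambda(e_2))$. By \eqref{e:orbits}, $j_{h_1} \circ e_1$ and $j_{h_2} \circ e_2$ differ by an automorphism of $T_n$. This proves amalgamation and joint embedding.

By the criterion of Moore and Tsankov \cite{Mo}, amenability is equivalent to the following. For all $A, B \in \cK$ and $\eps > 0$, there is $B' \in \cK$ such that for every $\chi \colon \Emb(A, B') \to [0,1]$, there is a random embedding $g \colon B \to B'$ for which the numbers $\E\, \chi(g \circ e)$, $e \in \Emb(A, B)$, are within $\eps$ of each other. We may assume that $B = T_m$, and we take $B' = T_n$. By \eqref{e:orbits}, the average of $\chi(\gamma \circ e)$ over $\gamma \in \Aut(T_n)$ is a function of $\Lambda(e)$. If $n$ is large, Ramsey's theorem gives $h \colon [m] \to [n]$ such that this function varies by at most $\eps$ on the subsets of $h([m])$ of the appropriate size. Take $g = \gamma \circ j_h$ with $\gamma$ uniformly distributed.
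\end{proof}

Let $L \sqcup R$ be the limit of $\cK$ and let $G$ be its automorphism group. The structure $M$ of Theorem~\ref{t:example} has universe $L \times R$. Its finitely many relations are obtained by pulling back equality and the $4$-ary relation along the two projections. An isomorphism between finite substructures of $M$ induces one between finite substructures of $L \sqcup R$. It follows that $M$ is homogeneous and transitive and that $\Aut(M) = G$.

\subsection{An equidistributed flow}

Fix an irrational $\alpha \in \T = \mathbb R / \mathbb Z$. Let $Z$ be the set of all $f \in \T^M$ such that for distinct $x, x' \in L$ and distinct $y, y' \in R$,
\begin{equation}\label{e:Z}
f(x,y) - f(x,y') - f(x',y) + f(x',y') =
\begin{cases}
0 & \text{if } \delta(x,x') > \delta(y,y'), \\
\pm\alpha & \text{if } \delta(x,x') = \delta(y,y').
\end{cases}
\end{equation}
No condition is imposed in the remaining case. The set $Z$ is closed and invariant. On $T_n$, the function $f(x,y) = \alpha \sum_i x_i y_i$ satisfies \eqref{e:Z}: the left-hand side is $\alpha \sum_i (x_i - x_i')(y_i - y_i')$, and only the terms with $\delta(x,x') \leq i \leq \delta(y,y')$ can be non-zero. By compactness, $Z \neq \emptyset$.

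\begin{lemma}\label{l:haar}
For every invariant measure on $Z$ and every $a \in M$, the law of $f(a)$ is the Haar measure of $\T$.
\end{lemma}
\begin{proof}
Fix a non-zero integer $\ell$ and let $\omega = \exp(2\pi \mathrm i \ell \alpha) \neq 1$. Let $\beta > 0$ be the distance from $1$ to the ray $\omega \cdot [0, \infty)$. Take a copy of $T_n$ in $L \sqcup R$ and any $f \in Z$, and let $F = \exp(2\pi \mathrm i \ell f)$ on $L_n \times R_n$, which we equip with the normalized counting measure. We show that the average of $F$ has squared modulus at most $4/(\beta\sqrt n)$. As $G$ is transitive on $M$, this implies that the $\ell$-th Fourier coefficient of the law of $f(a)$ vanishes.

For $1 \leq i \leq n+1$, let $F_i(x, y)$ be the average of $F(x, \tilde y)$ over the words $\tilde y$ that agree with $y$ in all positions $\geq i$. The differences $D_i = F_i - F_{i+1}$ are orthogonal and their squared norms sum to at most $1$, so there is $i \in [n]$ with $\|D_i\|_2 \leq n^{-1/2}$. Let $\sigma$ denote the flip of the $i$-th letter.

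Fix $x$ and $y$. Let $\tilde y$ and $\tilde y'$ range over the words that agree in all positions $\geq i$ with $y$ and $\sigma y$ respectively. The second case of \eqref{e:Z} applies to $(x, \sigma x, \tilde y, \tilde y')$, and by the first case, the sign does not depend on $\tilde y$ or $\tilde y'$. Exponentiating and averaging over $\tilde y$ and $\tilde y'$, we get
\[
F_i(x,y) \, \cl{F_i(x, \sigma y)} = \omega^{\pm 1} F_i(\sigma x, y) \, \cl{F_i(\sigma x, \sigma y)} .
\]
The two numbers $F_i(x,y)$ and $F_i(x, \sigma y)$ are $F_{i+1}(x,y) \pm D_i(x,y)$, so the left-hand side is within $2|D_i(x,y)|$ of $|F_{i+1}(x,y)|^2$. The same holds with $\sigma x$ in place of $x$. Therefore
\begin{align*}
\beta\, |F_{i+1}(x,y)|^2 &\leq \big| \, |F_{i+1}(x,y)|^2 - \omega^{\pm 1} |F_{i+1}(\sigma x, y)|^2 \big| \\
&\leq 2|D_i(x,y)| + 2|D_i(\sigma x, y)| .
\end{align*}
Averaging gives $\beta \|F_{i+1}\|_2^2 \leq 4 n^{-1/2}$. Since $F$ and $F_{i+1}$ have the same average, we are done.
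\end{proof}

\subsection{The two measures}

We now use a classical device, familiar from the construction of Toeplitz flows with several invariant measures \cite{Wi}: we form an almost one-to-one extension whose fibers are non-trivial on a set of positive measure.

\begin{lemma}\label{l:toeplitz}
There are a minimal subflow $X$ of $Z \times [0,1]^M$ and invariant measures $\nu_0, \nu_1$ on $X$ such that for $\eps \in \{0, 1\}$ and all $a \in M$,
\[
\nu_\eps \big( \{ (f, z) \in X : z(a) = \eps \} \big) > 9/10 .
\]
\end{lemma}
\begin{proof}
Let $Y$ be a minimal subflow of $Z$ and let $\nu$ be an invariant measure on $Y$. Choose a closed set $K \sub \T$ of Haar measure greater than $9/10$ that avoids all values of the functions in some countable dense subset of $Y$. The set $Y' = \{f \in Y : f(M) \cap K = \emptyset\}$ is then dense and invariant.

Write $M$ as an increasing union of finite sets $M_s$. We define numbers $r_s$ and finite sets $E_s \sub Y'$ inductively, starting with $r_0 = 1$. Given $r_s$, use compactness to choose $E_s$ so that every $f \in Y$ is within $r_s$ on $M_s$ of some element of $E_s$. Then choose $0 < r_{s+1} < r_s/2$ so that the values of the elements of $E_s$ on $M_s$ are at distance at least $2r_{s+1}$ from $K$. Let $\psi \colon (0,1] \to [0,1]$ be continuous and equal to $s \bmod 2$ on $[2r_{s+1}, r_s]$ for every $s$. Put $\phi(t) = \psi(\operatorname{dist}(t, K))$ for $t \notin K$, and let
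\[
X = \cl{\{(f, \phi \circ f) : f \in Y'\}} \sub Y \times [0,1]^M .
\]
As $\phi$ is continuous off $K$, the only point of $X$ above $f \in Y'$ is $(f, \phi \circ f)$. Any subflow of $X$ projects onto $Y$, so it contains all these points. Hence $X$ is minimal.

Let $\phi_\eps$ be the extension of $\phi$ that is equal to $\eps$ on $K$. Given $f \in Y$, choose $f_s \in E_s$ within $r_s$ of $f$ on $M_s$. If $a \in M_s$ and $f(a) \in K$, then $\operatorname{dist}(f_s(a), K) \in [2r_{s+1}, r_s]$, so $\phi(f_s(a)) = s \bmod 2$. If $f(a) \notin K$, then $\phi(f_s(a)) \to \phi(f(a))$. Letting $s \to \infty$ along the integers of parity $\eps$, we conclude that $(f, \phi_\eps \circ f) \in X$.

Let $\nu_\eps$ be the image of $\nu$ under the Borel equivariant map $f \mapsto (f, \phi_\eps \circ f)$. The required inequality follows from Lemma~\ref{l:haar}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:example}]
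A \emph{rectangle} is a four-element subset of $M$ of the form $\{x, x'\} \times \{y, y'\}$. Let $W$ be the set of $(f, z, <) \in X \times \LO(M)$ such that for every rectangle:
\begin{itemize}
\item if $z < 1/3$ on it, then its two smallest elements have the same first coordinate;
\item if $z > 2/3$ on it, then its two smallest elements have the same second coordinate.
\end{itemize}
This set is closed and invariant. To see that it is non-empty, take $(f, z) \in X$ and any orders on $L$ and $R$. Order $\{z \leq 1/2\}$ lexicographically starting from the first coordinate, and put above it the rest of $M$, ordered lexicographically starting from the second.

Let $W_0$ be a minimal subflow of $W$. It projects onto $X$, so by amenability, $\nu_0$ and $\nu_1$ lift to invariant measures on $W_0$. Their images $\mu_0$ and $\mu_1$ in $\LO(M)$ are supported on the image of $W_0$, which is a minimal flow. Fix a rectangle. By Lemma~\ref{l:toeplitz}, its two smallest elements share their first coordinate with $\mu_0$-probability greater than $3/5$, and their second coordinate with $\mu_1$-probability greater than $3/5$. The two events are disjoint, so $\mu_0 \neq \mu_1$.
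\end{proof}

\subsection{The hypotheses}

The vector space mentioned in the introduction is $\aleph_0$-categorical and has an amenable automorphism group, so the finite signature cannot be dispensed with in Theorem~\ref{t:indep}. In Corollary~\ref{c:definetti}, primitivity alone is not enough. For example, the symmetric group acts primitively on the two-element subsets of a countably infinite set, and if $(\xi_i)$ are non-constant i.i.d.\ variables, then the variables $\xi_i + \xi_j$ are not independent. We do not know whether amenability is needed in Theorem~\ref{t:indep} or in the implication (i) $\Rightarrow$ (ii) of Theorem~\ref{t:LO}.

By Lemma~\ref{l:haar}, the function $f \mapsto f(a)$ takes infinitely many values on every minimal subflow of $Z$. So the points of the structure of Theorem~\ref{t:example} have infinite Ramsey degree, and by \cite{Zu}, the universal minimal flow of its automorphism group is not metrizable. We do not know whether an amenable oligomorphic group with metrizable universal minimal flow must be uniquely ergodic, even in the finitely homogeneous case.

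\end{document}
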